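\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\begin{document}

\title[Absolutely convergent Hardy--Ramanujan formulas]{Absolutely convergent Hardy--Ramanujan formulas in positive weight and for quotients of quasi-modular forms}
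\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier coefficients of meromorphic modular forms of negative weight are given by a series over the poles, which goes back to Hardy and Ramanujan. In positive weight this series usually diverges. We prove that whenever it fails to converge absolutely for a meromorphic cusp form of integral weight at least $3$, its terms can be regrouped, by a finite rule independent of $n$, so that it converges absolutely to the $n$th coefficient. The poles are arbitrary, and no cusp form has to be added. We determine the real weights, and the quasi-modular forms, for which such a regrouping can converge absolutely. In a second direction, we extend the negative weight formula to quotients whose denominators involve $E_2$ or have mixed weight. This gives an exact formula for the coefficients of $1/E_2$.
\end{abstract}
\maketitle

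\section{Introduction and statement of results}

A meromorphic modular form of negative weight which is bounded at the cusps is determined by its principal parts in the upper half-plane $\HH$, and its Fourier coefficients are given by a convergent series with one term for each pole. In positive weight the terms of the series usually grow, and the principal parts no longer determine the form. We show here that the series still computes the coefficients once neighboring terms are suitably combined.

To recall the known results, write $z=x+iy$, $e(z):=e^{2\pi iz}$, $q:=e(z)$, and $\rho:=e^{\pi i/3}$. For $\zz\in\{i,\rho\}$ and $m$ divisible by the number of units of $\Z[\zz]$, let
\[
F_{m,\ell,r}(\zz;q):=\sum_{n=0}^\infty\ \sideset{}{^*}\sum_{(c\zz+d)}\frac{|c\zz+d|^{2\ell}}{(c\zz+d)^m}\,n^r e(-nM\zz)\,q^n .
\]
The inner sum is over the primitive ideals of $\Z[\zz]$, and $M\in\SL_2(\Z)$ has bottom row $(c,d)$. Hardy and Ramanujan \cite{HR} proved that the reciprocal of the Eisenstein series $E_6$ is $2E_4(i)^{-2}F_{8,0,0}(i;q)$. Petersson \cite{Pe1} approached such formulas through Poincar\'e series, and further identities stated by Ramanujan were established by Bialek \cite{Bi} and by Berndt, Bialek, and Yee \cite{BBY}. Bringmann and Kane \cite[Theorem 1.1]{BK1} showed that forms of negative weight whose only pole modulo $\SL_2(\Z)$ is at $\zz$, and has order at most three, are linear combinations of the $F_{m,\ell,r}$. In \cite{BK2} they allowed poles of any order and location, as well as factors $E_2^\ell$ with $\ell\geq0$, as long as the total weight is negative.

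These formulas are explicit versions of a single identity (see Lemma \ref{lem:terms}). If $f=\sum_n a_f(n)q^n$ for large $y$, then it reads
\begin{equation}\label{HR}
a_f(n)=\sum_{\tau\in\HH/\Z}t_{f,n}(\tau),\qquad\text{where}\quad t_{f,n}(\tau):=-2\pi i\Res_{z=\tau}\big(f(z)e(-nz)\big).
\end{equation}
McGady \cite[Section 2.4]{Mc} pointed out the lack of convergent sums of this type in weight $k\geq0$. Formulas of a different shape, involving Bessel functions, are known for meromorphic Poincar\'e series of positive weight (see for example \cite{Be,LS}). Matching principal parts with such series describes a given form only up to a cusp form.

We keep the terms of \eqref{HR} and change only the way in which they are collected. Let $\Gamma\subset\SL_2(\R)$ be a cofinite Fuchsian group in which the stabilizer of $\infty$ is $\Gamma_\infty=\{\pm T^j:j\in\Z\}$, where $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and put $\overline\Gamma:=\Gamma/\{\pm I\}$. We consider forms of weight $k$ with a unitary multiplier system $\chi$, so that $n$ runs through the real numbers with $e(n)=\chi(T)$. In statements specific to $\SL_2(\Z)$, the multiplier is trivial. Meromorphic modular forms are assumed to be meromorphic at the cusps, and those vanishing at every cusp are called \emph{meromorphic cusp forms}.

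Let $P\subset\HH$ be a finite union of $\Gamma$-orbits containing the poles of the forms under consideration. A \emph{stencil} is a finitely supported function $w:P\to\C$ such that
\[
\sum_{M\in\overline\Gamma}w(M\tau)=1\qquad\text{for all }\tau\in P.
\]
Regrouping \eqref{HR} by $w$ gives the formula
\begin{equation}\label{HRw}
a_f(n)=\sum_{M\in\Gamma_\infty\backslash\Gamma}t^w_{f,n}(M),\qquad\text{where}\quad t^w_{f,n}(M):=\sum_{\tau}w(\tau)\,t_{f,n}(M\tau).
\end{equation}
Each term of \eqref{HR} is shared among boundedly many terms of \eqref{HRw}, and its shares add up to $1$. For some $C=C_w$, the partial sum over $\im(Mi)\geq\eps$ counts every pole above height $C\eps$ exactly once, and it omits every pole below height $\eps/C$.

For an integer $k\geq3$, we say that $f$ is of the \emph{second kind} if $\Res_{z=\tau}(z^jf(z))=0$ for all $\tau\in\HH$ and $0\leq j\leq k-2$. A form which has a pole of order less than $k$ is never of the second kind. We write $S_k$ for the space of holomorphic cusp forms. Orthogonality refers to Petersson's principal value inner product, recalled in \eqref{inner}.

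\begin{theorem}\label{thm:main}
Let $k\geq3$ be an integer and let $W$ be a finite-dimensional space of meromorphic cusp forms of weight $k$.
\begin{enumerate}
\item There is a stencil for which \eqref{HRw} holds, with absolute convergence, for all $f\in W$ and all $n>0$ if and only if every form of the second kind in $W$ is orthogonal to $S_k$.
\item For any $n>0$, a form $f\in W$ is of the second kind if and only if the series in \eqref{HR} converges absolutely.
\item If the residues of $f\in W$ do not all lie in a closed half-plane bounded by a line through $0$, then the stencil for $W=\C f$ exists and can be chosen non-negative.
\end{enumerate}
\end{theorem}

In particular, if the Hardy--Ramanujan series of $f$ does not converge absolutely, then it has a regrouping which converges absolutely to $a_f(n)$ for every $n>0$.

\begin{remarks}\leavevmode
\begin{enumerate}
\item Adding a cusp form to $f$ does not change the terms $t_{f,n}$, so some dependence of $w$ on $W$ is unavoidable if $S_k\neq\{0\}$. The stencil is a solution of finitely many linear equations, given in \eqref{system}, which do not involve $n$.
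\item The series \eqref{HRw} converges as fast as an Eisenstein series of weight $k$; see \eqref{bound}.
\item A form which does not vanish at the cusps is reduced to this case by subtracting classical Eisenstein and Poincar\'e series.
\end{enumerate}
\end{remarks}

For the modular group, one stencil serves for all normalized forms with poles of order less than $k$ at a given point, and it can be very short. The zeros of $E_4$ are the vertices of the usual trivalent tree, in which the neighbors of $M\rho$ are $M(\rho\pm1)$ and $M(\frac{\rho+1}3)$. We write $\sigma\sim\tau$ for neighboring vertices.

\begin{corollary}\label{cor:explicit}
Let $\Gamma=\SL_2(\Z)$.
\begin{enumerate}
\item For even $k\geq4$ and $\zz\in\HH$ there is a stencil, depending only on $k$ and $\zz$, such that \eqref{HRw} holds with absolute convergence for all $n>0$ and all forms $f=O(q^{1+\dim S_k})$ of weight $k$ whose poles lie in $\Gamma\zz$ and have order less than $k$.
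\item For $n>0$, the $n$th coefficient of $\Delta/E_4^2$ is given by the absolutely convergent series
\[
\frac1{384}\sum_{\substack{\tau\in\HH/\Z\\E_4(\tau)=0}}\Big(5u_n(\tau)-\sum_{\sigma\sim\tau}u_n(\sigma)\Big),\qquad u_n(\tau):=\Big(\frac1{2\pi\im(\tau)}-n\Big)e(-n\tau).
\]
\end{enumerate}
\end{corollary}

One would like to have Theorem \ref{thm:main} in every weight, and for all products with powers of $E_2$. This is impossible, and the next theorem gives the exact range of absolute convergence. Put $D:=\frac1{2\pi i}\frac d{dz}$.

\begin{theorem}\label{thm:range}
Fix $n>0$.
\begin{enumerate}
\item Let $f$ be a meromorphic modular form of real weight $k$ with a pole in $\HH$. The series in \eqref{HRw} converges absolutely for some stencil if and only if $k<0$ or $k\in\{3,4,5,\dots\}$.
\item Let $\Gamma=\SL_2(\Z)$ and $k\in2\Z$, and let $\mathcal M_\kappa$ be the space of meromorphic modular forms of weight $\kappa$ which are bounded at $i\infty$ and have their poles in $P$. Let $f=\sum_{j=0}^\ell E_2^jh_j$ with $h_j\in\mathcal M_{k-2j}$. The series in \eqref{HRw} converges absolutely for some stencil if and only if $f$ is a finite sum
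\begin{equation}\label{decomp}
f=h+\sum_{\substack{r\geq0\\k-2r\notin\{0,2\}}}D^rg_r,\qquad h\in\C[E_2,E_4,E_6],\quad g_r\in\mathcal M_{k-2r}.
\end{equation}
In this case there is a stencil for which \eqref{HRw} gives all coefficients of positive index of $f-\widetilde h$, for some $\widetilde h\in\C[E_2,E_4,E_6]$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof shows that \eqref{decomp} holds for $E_2^\ell g$ whenever $\ell\geq0$ and $g\in\mathcal M_\kappa$ with $\kappa\geq4$. The theorem makes no assertion about conditional convergence.
\end{remark}

We finally return to negative weight and drop the requirement that the denominator be modular. The poles then need not lie in finitely many orbits, so the Poincar\'e series of \cite{BK1,BK2,Pe1} are not available. Let $G(E_2,E_4,E_6)$ be a quasi-modular form of weight $\kappa>0$ which is not divisible by $\Delta$. The polynomial $G(X,1,1)$ is then non-zero, and we let $s$ be its order of vanishing at $X=1$. We have $s\leq\kappa/2$, and $s=0$ if $G$ does not vanish at $i\infty$.

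\begin{theorem}\label{thm:quot}
Let $f=A/(G+B)$, where $A,B\in\C[E_2,E_4,E_6]$ only contain monomials of weight less than $\kappa-s$. The poles of $f$ in $\HH/\Z$ can be partitioned into sets of bounded size such that, with the terms bracketed accordingly, \eqref{HR} holds with absolute convergence for every $n\in\Z$.
\end{theorem}

The forms treated in \cite{BK1,BK2} arise when $G$ is modular, $s=0$, and $B=0$. The theorem also covers $1/(1-E_2)$, as well as the reciprocal of every quasi-modular form of positive weight which is not divisible by $\Delta$. The example $1/\Delta$ shows that this last condition cannot be omitted. Heim and Neuhauser \cite{HN} gave upper and lower bounds for the coefficients of $1/E_2$. We obtain an exact formula, in which no brackets are needed.

\begin{corollary}\label{cor:E2}
The $n$th coefficient of $1/E_2$ is given by the absolutely convergent series
\[
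12\sum_{\substack{\tau\in\HH/\Z\\E_2(\tau)=0}}\frac{e(-n\tau)}{E_4(\tau)}.
\]
\end{corollary}

The proofs draw on several classical ideas. Rademacher and Knopp made Poincar\'e series of non-positive weight converge by subtracting polynomials from their terms (see \cite{Kn}). The role of the stencil is to make such polynomials cancel. Poincar\'e series of rational functions were related to Eichler cohomology by Bers \cite{Bers} and Kra \cite{Kra}, and we use the injectivity of the Eichler--Shimura map to remove the cusp form. The proof of Theorem \ref{thm:quot} follows Hardy and Ramanujan in moving a contour towards the real line, and uses a compactness argument to control the poles.

The paper is arranged in the following way. In Section \ref{sec:Poincare} we study the terms of \eqref{HRw} and identify their sum with a coefficient of a Poincar\'e series. Theorems \ref{thm:main}, \ref{thm:range}, and \ref{thm:quot} are proved in Sections \ref{sec:periods}, \ref{sec:range}, and \ref{sec:quot}, respectively. The corollaries are derived in Section \ref{sec:examples}.

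\section{Sums over poles and Poincar\'e series}\label{sec:Poincare}

Throughout, $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, $y_M:=\im(Mi)$, and $X_\tau(z):=\frac{z-\tau}{z-\overline\tau}$. The order of the stabilizer of $\tau$ in $\overline\Gamma$ is $\omega_\tau$. We use the standard facts that $\sum_{M\in\Gamma_\infty\backslash\Gamma}y_M^{\alpha}$ converges for $\alpha>1$ and diverges for $\alpha=1$, and that every $\Gamma$-orbit in $\R\cup\{\infty\}$ is dense.

\subsection{Relation to the series $F_{m,\ell,r}$}

\begin{lemma}\label{lem:terms}
Let $f$ have weight $k$ on $\SL_2(\Z)$, and write $f(z)=(z-\overline\zz)^{-k}\sum_j\beta_jX_\zz(z)^j$ near $\zz\in\HH$. With $v:=\im(\zz)$ and $J:=c\zz+d$, we have
\[
t_{f,n}(M\zz)=-2\pi i(2iv)^{1-k}\sum_{\nu\geq0}\sum_{r=0}^{\nu}\beta_{-\nu-1}\binom{\nu+1-k}{\nu-r}\frac{(4\pi nv)^r}{r!}\,\frac{|J|^{2(\nu-r)}}{J^{2\nu+2-k}}\,e(-nM\zz).
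\]
Moreover, $\beta_j=0$ unless $2\omega_\zz\mid k+2j$.
\end{lemma}

\begin{proof}
For $M=I$, apply the Leibniz rule to $\frac1{\nu!}\frac{d^\nu}{dz^\nu}\big((z-\overline\zz)^{\nu+1-k}e(-nz)\big)$. In general, the identities
\[
X_{M\zz}(Mz)=\frac{\overline J}{J}X_\zz(z),\qquad Mz-M\overline\zz=\frac{z-\overline\zz}{(cz+d)\overline J}
\]
show that the expansion of $f$ at $M\zz$ has coefficients $\overline J^{\,-k}(J/\overline J)^j\beta_j$. We apply the first case at the point $M\zz$, whose imaginary part is $v/|J|^2$. Taking $M$ in the stabilizer of $\zz$ gives the last claim.
\end{proof}

Thus, in any weight, the orbits of $i$ and $\rho$ contribute to \eqref{HR} a formal linear combination of the series $F_{2\nu+2-k,\nu-r,r}$. These are the series which \eqref{HRw} regroups.

\subsection{A necessary condition for convergence}

In the next lemma $k$ is real, and $f$ may be quasi-modular. We assume that there are meromorphic functions $f_0=f,f_1,\dots,f_\ell$ with
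\begin{equation}\label{quasi}
f(Mz)=\chi(M)(cz+d)^k\sum_{j=0}^\ell f_j(z)\Big(\frac c{cz+d}\Big)^j\qquad(M\in\Gamma).
\end{equation}
We define $t^w_{f,n}$ as in \eqref{HRw} for every finitely supported function $w$, and put
\[
U_m(\xi):=\sum_\tau w(\tau)\sum_{j=0}^\ell\Res_{z=\tau}\big(f_j(z)(z-\xi)^{k-2-j-m}\big)\qquad(m\in\N_0,\ \xi\in\R).
\]

\begin{lemma}\label{lem:necessary}
If $\sum_{M\in\Gamma_\infty\backslash\Gamma}|t^w_{f,n}(M)|<\infty$ for some $n>0$, then $U_m$ vanishes identically for $0\leq m\leq k/2$.
\end{lemma}

\begin{proof}
Let $c>0$ and $\xi=M^{-1}\infty=-d/c$. Then $cz+d=c(z-\xi)$ and $Mz=\frac ac-\frac1{c^2(z-\xi)}$. Substituting $Mz$ for $z$ in the residues gives
\[
|t^w_{f,n}(M)|=2\pi c^{k-2}\Bigg|\sum_{m=0}^\infty\frac{(2\pi in)^m}{m!\,c^{2m}}U_m(\xi)\Bigg|,
\]
and $|U_m(\xi)|\leq C^{m+1}$ on bounded sets of $\xi$. Suppose that the least $m$ with $U_m\not\equiv0$ satisfies $m\leq k/2$. Choose a bounded open interval $\mathcal I$ on which $|U_m|$ is bounded away from zero. For $\xi\in\mathcal I$ and $c$ large, we obtain
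\[
|t^w_{f,n}(M)|\gg c^{k-2-2m}\geq c^{-2}\geq y_M .
\]
Only finitely many cosets have $\xi\in\mathcal I$ and $c$ bounded. Hence the sum of $y_M$ over the cosets with $M^{-1}\infty\in\mathcal I$ converges. Finitely many translates $L\mathcal I$ with $L\in\Gamma$ cover $\R\cup\{\infty\}$, and $y_{ML}\asymp y_M$ for fixed $L$. The sum of all $y_M$ therefore converges, which is a contradiction.
\end{proof}

\subsection{Poincar\'e series of rational functions}

Until the end of Section \ref{sec:periods}, $k\geq3$ is an integer, so that $\chi$ is a character. Let $V=V_k$ be the space of polynomials of degree at most $k-2$. We use the two actions
\[
(R|_kM)(z):=\overline{\chi(M)}(cz+d)^{-k}R(Mz),\qquad(p|M)(z):=\chi(M)(cz+d)^{k-2}p(Mz).
\]
For a meromorphic modular form $f$ of weight $k$ and $p\in V$, a change of variables gives
\begin{equation}\label{resinv}
\Res_{M\tau}(fp)=\Res_\tau\big(f\cdot(p|M)\big).
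\end{equation}

\begin{lemma}\label{lem:V}
Every non-zero closed $\Gamma$-stable cone in $V$ contains a non-zero constant. The maps $p\mapsto p|M$ span $\End(V)$. No non-zero element of $V$ has a bounded orbit.
\end{lemma}

\begin{proof}
If $p\neq0$ has degree $m$, then a subsequence of $j^{-m}p|T^j$ converges to a non-zero constant as $j\to\infty$. This is the first claim. A non-zero invariant subspace therefore contains $1$, and hence $(z+d/c)^{k-2}$ for infinitely many values of $d/c$. So $V$ is irreducible, and Burnside's theorem gives the second claim. The elements with bounded orbit form an invariant subspace which does not contain the polynomial $z$.
\end{proof}

We call a finitely supported function $w$ on $P$ \emph{admissible} for $f$ if
\[
\sum_\tau w(\tau)\Res_\tau(fp)=0\qquad\text{for all }p\in V.
\]
Let $\PP_\tau f\in\C[(z-\tau)^{-1}]$ be the principal part of $f$ at $\tau$, and set
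\[
R:=\sum_\tau w(\tau)\PP_\tau f,\qquad\Theta_{f,w}:=\sum_{M\in\overline\Gamma}R|_kM.
\]
The coefficient of $z^{-j-1}$ in the expansion of $R$ at infinity is $\sum_\tau w(\tau)\Res_\tau(z^jf)$. Hence $w$ is admissible if and only if $R(z)=O(z^{-k})$ as $z\to\infty$.

\begin{proposition}\label{prop:Theta}
Let $f$ be a meromorphic modular form of weight $k$ and let $w$ be admissible for $f$. Then for $n>0$ we have
\begin{equation}\label{bound}
t^w_{f,n}(M)\ll n^{k-1}y_M^{k/2}e^{Cny_M},
\end{equation}
with constants depending only on $f$ and $w$. If $w$ is also a stencil, then $\Theta_{f,w}$ is a meromorphic cusp form with the same principal parts in $\HH$ as $f$, and its $n$th coefficient is $\sum_{M\in\Gamma_\infty\backslash\Gamma}t^w_{f,n}(M)$.
\end{proposition}

\begin{proof}
Consider the rational function $R_M:=R|_kM^{-1}$. Since $R=O(z^{-k})$ and $R$ has no real poles, $R_M$ has the same two properties. Since $R-w(\tau)f$ is holomorphic at $\tau$, the principal part of $R_M$ at $M\tau$ is $w(\tau)\PP_{M\tau}f$, and there are no other poles. If $K$ is a hyperbolic circle about $i$ enclosing the support of $w$, it follows that
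\begin{equation}\label{loop}
t^w_{f,n}(M)=-\oint_{MK}R_M(z)e(-nz)\,dz.
\end{equation}
Because $R_M=O(z^{-k})$, we may subtract from $e(-nz)$ its Taylor polynomial of degree $k-2$ at $Mi$. The circle $MK$ has length $\ll y_M$. On it, the Taylor remainder is $\ll(ny_M)^{k-1}e^{Cny_M}$ and $R_M\ll y_M^{-k/2}$. This proves \eqref{bound}.

Let $\HH_\eps$ be the $\Gamma$-invariant set obtained from $\HH$ by removing the discs $|X_\tau|\leq\eps$ with $\tau\in P$. On this set $R\ll_\eps|z+i|^{-k}$. Since $k>2$, we obtain
\begin{equation}\label{L1}
\sum_{M\in\overline\Gamma}\int_{\Gamma\backslash\HH_\eps}\big|R|_kM\big|\,y^{\frac k2-2}\,dx\,dy=\int_{\HH_\eps}|R|\,y^{\frac k2-2}\,dx\,dy<\infty.
\end{equation}
By the mean value inequality, the series $\Theta_{f,w}$ converges absolutely and locally uniformly off $P$. By the maximum principle, it converges uniformly near $\tau\in P$ once the finitely many singular terms are removed. If $w$ is a stencil, its principal part at $\tau$ is thus $\sum_Mw(M\tau)\PP_\tau f=\PP_\tau f$. As $\int_1^\infty y^{k/2-2}dy$ diverges, \eqref{L1} forces the Fourier coefficients of index at most $0$ to vanish at every cusp.

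Finally, choose $y_0$ larger than the imaginary part of every point of $P$. Unfolding the sum over translations shows that the $n$th coefficient of $\Theta_{f,w}$ is
\[
\sum_{M\in\Gamma_\infty\backslash\Gamma}\int_{\R+iy_0}R_M(z)e(-nz)\,dz.
\]
For $n>0$ we close each contour by a large semicircle below the line, which gives \eqref{loop}.
\end{proof}

\section{Periods of cusp forms and the proof of Theorem \ref{thm:main}}\label{sec:periods}

If $f$ is a meromorphic cusp form and $w$ is an admissible stencil, then $f-\Theta_{f,w}\in S_k$. In this section we compute this cusp form and choose $w$ so that it vanishes.

\subsection{Inner products}

Following Petersson \cite{Pe2}, for a meromorphic cusp form $f$ and $g\in S_k$ we put
\begin{equation}\label{inner}
\langle f,g\rangle:=\lim_{\eps\to0}\int_{\Gamma\backslash\HH_\eps}f(z)\overline{g(z)}\,y^{k-2}\,dx\,dy.
\end{equation}
The limit exists, as one sees by integrating first over the argument of $X_\tau$. For $\zeta\in\HH$ define the polynomial
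\[
g^*_\zeta(z):=\int_\zeta^{i\infty}\overline{g(u)}(z-\overline u)^{k-2}\,d\overline u\in V,
\]
and let $g^*(z):=g_z^*(z)$ be the non-holomorphic Eichler integral of $g$. Then
\begin{equation}\label{gstar}
g^*(z)=-i^{k-1}\int_0^\infty\overline{g(z+iv)}(2y+v)^{k-2}\,dv,\qquad\frac{\partial g^*}{\partial\overline z}=-(2iy)^{k-2}\overline{g(z)}.
\end{equation}

\begin{lemma}\label{lem:inner}
If $w$ is an admissible stencil for $f$ and $g\in S_k$, then
\[
\langle\Theta_{f,w},g\rangle=2\pi i(2i)^{1-k}\sum_\tau w(\tau)\Res_\tau(fg^*_\tau).
\]
\end{lemma}

\begin{proof}
Since $y^{k/2}|g|$ is bounded, \eqref{L1} allows us to unfold the integral to $\int_{\HH_\eps}R\overline g\,y^{k-2}dx\,dy$. By dominated convergence, the limit is unchanged if we only remove the discs around the finitely many poles of $R$. By \eqref{gstar},
\[
d(Rg^*dz)=-(2i)^{k-1}R\overline g\,y^{k-2}\,dx\wedge dy .
\]
We apply Stokes' theorem to the part of this region above a line $y=\eta$ which lies below all the discs. There is no contribution from infinity, since $g^*$ is bounded for $y\geq\eta$ and $R=O(z^{-k})$. By \eqref{gstar}, $g^*(x+i\eta)$ is an absolutely convergent series in the functions $e(-nx)$ with $n>0$. Each integral $\int_{\R+i\eta}R(z)e(-nz)dz$ vanishes, because $R$ has no poles below the line. So the line does not contribute either. Letting $\eta\to0$, we obtain
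\[
\langle\Theta_{f,w},g\rangle=(2i)^{1-k}\lim_{\eps\to0}\sum_\tau\oint_{|X_\tau|=\eps}Rg^*\,dz.
\]
Near $\tau$, the difference $g^*-g^*_\tau$ is a convergent power series in $X=X_\tau$ and $\overline X$ which is divisible by $\overline X$. The integral of $X^j\overline X^m\,dX$ over $|X|=\eps$ is $2\pi i\eps^{2m}$ if $j=m-1$, and is zero otherwise. In the limit we may therefore replace $g^*$ by $g^*_\tau$, and the claim follows from the residue theorem.
\end{proof}

\subsection{Independence of the periods}

Given $p\in V$ and $g\in S_k$, put $\Phi_\zeta:=p+g^*_\zeta$. The substitution $u\mapsto Mu$ gives $(\Phi_{M\zeta}-\Phi_{M\zeta'})|M=\Phi_\zeta-\Phi_{\zeta'}$. Hence
\[
\psi(M):=\Phi_{M\zeta}|M-\Phi_\zeta\in V
\]
is independent of $\zeta$, and $\psi(ML)=\psi(M)|L+\psi(L)$. By \eqref{resinv},
\begin{equation}\label{shift}
\Res_{M\tau}(f\Phi_{M\tau})=\Res_\tau(f\Phi_\tau)+\Res_\tau(f\psi(M)).
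\end{equation}
The next lemma is the classical injectivity of the Eichler--Shimura map (compare \cite[Chapter 8]{Sh}). We include the usual proof.

\begin{lemma}\label{lem:ES}
If $\psi$ vanishes identically, then $p=0$ and $g=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Phi:=p+g^*$ satisfies $\Phi|M=\Phi$ for all $M\in\Gamma$. The form $g\Phi\,dz$ is then invariant, and its differential is $-(2i)^{k-1}|g|^2y^{k-2}dx\wedge dy$. After any cusp has been moved to $\infty$, the substitution above shows that $\Phi$ is again the sum of a polynomial and the non-holomorphic Eichler integral of a cusp form. Hence $g\Phi$ decays exponentially at every cusp, and Stokes' theorem gives $g=0$. Now $p$ is invariant, so $p=0$ by Lemma \ref{lem:V}.
\end{proof}

\begin{proposition}\label{prop:indep}
Let $f_1,\dots,f_r$ be meromorphic cusp forms of weight $k$, no non-trivial linear combination of which is of the second kind. Let $p_j\in V$ and $g_j\in S_k$. If
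\[
\tau\longmapsto\sum_{j=1}^r\Res_\tau\big(f_j\cdot(p_j+g^*_{j,\tau})\big)
\]
is $\Gamma$-invariant on $P$, then all $p_j$ and $g_j$ vanish.
\end{proposition}

\begin{proof}
Let $\psi_j$ be attached to $(p_j,g_j)$, and fix $M\in\Gamma$. By \eqref{shift}, we have $\sum_j\Res_\tau(f_j\psi_j(M))=0$ for all $\tau\in P$. Replacing $\tau$ by $L\tau$ and using \eqref{resinv}, we find that
\[
\sum_j\Res_\tau\big(f_j\cdot(\psi_j(M)|L)\big)=0\qquad(\tau\in P,\ L\in\Gamma).
\]
By Lemma \ref{lem:V}, the action of $L$ may be replaced here by any endomorphism of $V$. We take $\psi\mapsto\lambda(\psi)p$, where $\lambda$ is a linear form on $V$ and $p\in V$. As $\tau$ and $p$ are arbitrary, $\sum_j\lambda(\psi_j(M))f_j$ is of the second kind. Hence $\lambda(\psi_j(M))=0$ for all $\lambda$ and $j$. Thus every $\psi_j$ vanishes, and Lemma \ref{lem:ES} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

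\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition \ref{prop:Theta}, for an admissible stencil the series in \eqref{HRw} converges absolutely, and \eqref{HRw} holds for all $n>0$ exactly when $\Theta_{f,w}=f$.

Suppose that $f$ is of the second kind. Then every stencil is admissible, and $\Theta_{f,w}$ is orthogonal to $S_k$ by Lemma \ref{lem:inner}. Since $f-\Theta_{f,w}\in S_k$, we have $\Theta_{f,w}=f$ if and only if $f$ is orthogonal to $S_k$. This proves that the condition is necessary. It also shows that, if the condition holds, then every stencil works on the subspace $W_0\subset W$ of forms of the second kind.

Let $f_1,\dots,f_r$ be a basis of a complement of $W_0$ in $W$. We look for a finitely supported function $w$ on $P$ with
\begin{equation}\label{system}
\begin{aligned}
\sum_{\tau\in\Gamma\sigma}w(\tau)&=\frac1{\omega_\sigma}&&(\sigma\in\Gamma\backslash P),\\
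\sum_{\tau\in P}w(\tau)\Res_\tau\big(f_j\cdot(p+g^*_\tau)\big)&=\frac{(2i)^{k-1}}{2\pi i}\langle f_j,g\rangle\qquad&&(1\leq j\leq r,\ p\in V,\ g\in S_k).
\end{aligned}
\end{equation}
Both sides of the second line are linear in $(p,\overline g)$. It is therefore enough to let $(p,g)$ run through the pairs $(p,0)$ and $(0,g)$ given by bases of $V$ and $S_k$. By Proposition \ref{prop:indep}, the left-hand sides of the resulting finite system are linearly independent functionals of $w$. So there is a solution. The first line says that $w$ is a stencil, and the equations with $g=0$ say that it is admissible for each $f_j$. By Lemma \ref{lem:inner}, the equations with $p=0$ say that the cusp form $f_j-\Theta_{f_j,w}$ is orthogonal to $S_k$, and hence is zero. Since \eqref{HRw} is linear in $f$, it holds on all of $W$.

(2) Let $w$ be the indicator function of a point $\tau\in P$. If $f$ is of the second kind, then $w$ is admissible, and \eqref{bound} shows that the sum over the orbit of $\tau$ converges absolutely. Conversely, if this sum converges absolutely, then Lemma \ref{lem:necessary} with $m=0$ gives $\Res_{z=\tau}(f(z)(z-\xi)^{k-2})=0$ for all $\xi\in\R$. The polynomials $(z-\xi)^{k-2}$ span $V$.

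(3) We solve \eqref{system} for the single form $f$ with $w\geq0$. Regard $Z:=V\times S_k$ as a real vector space, and for $\tau\in P$ define $\Lambda_\tau$ in its dual $Z^*$ by
\[
\Lambda_\tau(p,g):=\re\Res_\tau\big(f\cdot(p+g^*_\tau)\big).
\]
Replacing $(p,g)$ by $(ip,-ig)$ shows that the second line of \eqref{system} is equivalent to its real part. It thus suffices to prove that the convex set of all $\sum_\tau w(\tau)\Lambda_\tau$, with $w$ a non-negative stencil, is the whole of $Z^*$.

If it is not, then it lies in a half-space. Hence there is $(p,g)\neq(0,0)$ for which $\sum_\tau w(\tau)\Lambda_\tau(p,g)$ is bounded below. Using stencils supported on one point of each orbit, we see that $\Lambda_\tau(p,g)$ is bounded below on $P$. By \eqref{shift}, $\re\Res_\tau(f\psi(M))$ is then bounded below in $M$ for each fixed $\tau$.

By Lemma \ref{lem:ES}, some $\psi(M)$ is non-zero. Since $\psi(M)|L=\psi(ML)-\psi(L)$, Lemma \ref{lem:V} shows that $\psi$ is unbounded. A limit point of $\psi(M)/\|\psi(M)\|$, as $\|\psi(M)\|\to\infty$, is a non-zero element of the cone
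\[
\{p_0\in V:\re\Res_\tau(fp_0)\geq0\text{ for all }\tau\in P\}.
\]
This cone is closed, and it is $\Gamma$-stable by \eqref{resinv}. By Lemma \ref{lem:V} it contains a constant $\alpha\neq0$. Then $\re(\alpha\Res_\tau f)\geq0$ for all $\tau$, contrary to the hypothesis.
\end{proof}

\section{Other weights, powers of $E_2$, and the proof of Theorem \ref{thm:range}}\label{sec:range}

We first show that convergence alone can be achieved by a rule which is the same for all forms.

\begin{lemma}\label{lem:universal}
Given finitely many integral weights $k\geq3$, each with a character, there is a stencil which is admissible for all meromorphic modular forms of these types with poles in $P$.
\end{lemma}

\begin{proof}
The elements of the group ring $\C[\Gamma]$ whose coefficients add up to $0$ form a two-sided ideal. By Lemma \ref{lem:V}, its image is a non-zero ideal of the simple algebra $\End(V_k)$, so one of its elements $\theta_k$ acts as the identity. The product $\sum_Lc_LL$ of the elements $1-\theta_k$ annihilates each $V_k$ and satisfies $\sum_Lc_L=1$. For each $\sigma$ in a set of representatives of $\Gamma\backslash P$, place the mass $c_L/\omega_\sigma$ at $L\sigma$. The sum of these masses is a stencil, and it is admissible by \eqref{resinv}.
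\end{proof}

\begin{remark}
If $S_k=\{0\}$, as for $\SL_2(\Z)$ and $k\in\{4,6,8,10,14\}$, then this one rule gives \eqref{HRw} for all meromorphic cusp forms of weight $k$, whatever the orders of their poles.
\end{remark}

\begin{lemma}\label{lem:singular}
Let $g$ be a meromorphic modular form with a pole in $P$, let $w$ be a stencil, and let $\alpha\in\R\setminus\N_0$. Then $\xi\mapsto\sum_\tau w(\tau)\Res_{z=\tau}(g(z)(z-\xi)^\alpha)$ is not a polynomial function on $\R$.
\end{lemma}

\begin{proof}
As $w$ is a stencil, there is a pole $\tau_0$ of $g$ with $w(\tau_0)\neq0$. No binomial coefficient $\binom\alpha j$ vanishes, so the term of $\tau_0$ is $(\tau_0-\xi)^\alpha$ times a non-zero polynomial in $(\tau_0-\xi)^{-1}$. Continue the sum analytically in $\xi$ along a path to $\tau_0$ which avoids the rest of the support of $w$. This term has a pole or a branch point at $\tau_0$, while the other terms are holomorphic there.
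\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(1) Let $K$ be a small circle about a pole $\tau$. On $MK$ we have $f\ll y_M^{-k/2}$, and hence $t_{f,n}(M\tau)\ll_n y_M^{1-k/2}$. So every stencil gives absolute convergence if $k<0$. For integers $k\geq3$ we use Lemma \ref{lem:universal} and \eqref{bound}. In the remaining cases, put $m=1$ if $k=2$, and $m=0$ otherwise. Then $m\leq k/2$ and $k-2-m\notin\N_0$. By Lemma \ref{lem:singular} we have $U_m\not\equiv0$, and Lemma \ref{lem:necessary} rules out absolute convergence.

(2) Suppose that \eqref{decomp} holds. Integration by parts gives $t_{D^rg,n}=n^rt_{g,n}$. If $g_r$ has negative weight, then its series \eqref{HR} converges absolutely by the above. Its sum is $a_{g_r}(n)$ by Theorem \ref{thm:quot}, whose proof does not use this section (see also \cite{BK2}). For the $g_r$ of weight at least $4$ we take the stencil of Lemma \ref{lem:universal}. By Proposition \ref{prop:Theta}, their series converge absolutely to the coefficients of $\Theta_{g_r,w}$, and $g_r-\Theta_{g_r,w}$ is a holomorphic modular form. This proves the sufficiency of \eqref{decomp} and the last assertion.

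For the converse, fix a stencil giving absolute convergence. We use induction on $\ell$, lowering it by subtracting derivatives as in \cite{WZ}. The transformation law
\begin{equation}\label{E2}
E_2(Mz)=(cz+d)^2E_2(z)+\frac6{\pi i}c(cz+d)
\end{equation}
shows that \eqref{quasi} holds with $f_\ell=(6/\pi i)^\ell h_\ell$. Recall that $DE_2=(E_2^2-E_4)/12$, and that $Dg-\frac\kappa{12}E_2g\in\mathcal M_{\kappa+2}$ for $g\in\mathcal M_\kappa$. It follows that
\[
D^\ell h_\ell-\gamma E_2^\ell h_\ell\in\sum_{j<\ell}E_2^j\mathcal M_{k-2j},\qquad\text{where}\quad\gamma:=\prod_{j=0}^{\ell-1}\frac{k-2\ell+j}{12}.
\]

If $k-2\ell\geq4$, then $\gamma\neq0$, and the same holds for all smaller values of $\ell$. Subtracting derivatives successively gives \eqref{decomp}, with no assumption on convergence.

If $k-2\ell<0$ and $\ell\geq k$, then again $\gamma\neq0$. The series of $D^\ell h_\ell$ converges absolutely, since $h_\ell$ has negative weight. So the induction hypothesis applies to $f-\gamma^{-1}D^\ell h_\ell$.

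Otherwise $\frac k2-1\leq\ell\leq k-1$ or $k=\ell=0$. Put $m:=\max(k-1-\ell,0)$, so that $m\leq k/2$ and $U_m\equiv0$ by Lemma \ref{lem:necessary}. The terms of $U_m$ with $j<\ell$ are polynomials in $\xi$, while the exponent in the term with $j=\ell$ is $-1$ or $-2$. By Lemma \ref{lem:singular}, $h_\ell$ has no poles. Hence $E_2^\ell h_\ell\in\C[E_2,E_4,E_6]$, and subtracting it lowers $\ell$ without changing the series.
\end{proof}

\section{Quotients of quasi-modular forms and the proof of Theorem \ref{thm:quot}}\label{sec:quot}

\subsection{Local bounds}

Let $\Gamma=\SL_2(\Z)$, let $\mathcal F$ be its closed standard fundamental domain, and put $H:=G+B$. We measure distances near $z$ in units of
\[
\mu(z):=\min_{(c,d)\in\Z^2\setminus\{0\}}|cz+d|^2.
\]
If $z=M\tau$ with $\tau\in\mathcal F$, then
\[
\mu(z)=|c\tau+d|^{-2}=\frac y{\im(\tau)}\leq\min\Big(1,\frac{2y}{\sqrt3}\Big).
\]
For a minimizing pair $(c,d)$, the gradient of $|cz+d|^2$ has length $2|c||cz+d|\leq2\mu(z)/y<3$. So $\mu$ is Lipschitz with constant $3$.

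\begin{lemma}\label{lem:local}
There are $N\in\N$ and $y_1>0$ with the following properties. Let $z_0=M\tau_0$ with $M\in\Gamma$ and $\tau_0\in\mathcal F$.
\begin{enumerate}
\item The function $h(\zeta):=H(M(\tau_0+\zeta))$ has at most $N$ zeros with $|\zeta|\leq\frac12$, and $H$ has at most $N$ zeros with $|z-z_0|\leq\frac14\mu(z_0)$.
\item Let $0<\eps\leq\frac12$. If $\im(z_0)<y_1$ and $H$ has no zero with $|z-z_0|<\eps\mu(z_0)$, then $f(z_0)\ll_\eps\mu(z_0)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the monomials in $E_2,E_4,E_6$ of weight at most $\kappa$ has a basis $\varphi_j=q^{m_j}(1+O(q))$ with $\varphi_0=1$ and $0=m_0<m_1<\cdots$. By \eqref{E2} and the modularity of $E_4$ and $E_6$, we may write
\[
h(\zeta)=\sum_jp_j(\zeta)\,e(-m_j\tau_0)\varphi_j(\tau_0+\zeta),
\]
where the $p_j$ are polynomials of degree at most $\kappa$, depending on $M$ and $\tau_0$. Let $\|h\|>0$ be the largest absolute value of their coefficients.

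Every sequence of pairs $(M,\tau_0)$ has a subsequence along which the $p_j/\|h\|$ converge, not all to zero, and $\tau_0$ converges in $\mathcal F\cup\{i\infty\}$. Then $e(-m_j\tau_0)\varphi_j(\tau_0+\zeta)$ converges locally uniformly on $\im(\zeta)>-\sqrt3/2$, and its limit is $e(m_j\zeta)(1+O(e(\zeta)))$ as $\zeta\to i\infty$. So $h/\|h\|$ converges. The limit is not identically zero, because its first non-zero term dominates as $\zeta\to i\infty$. By Hurwitz's theorem, the number of zeros of $h$ in $|\zeta|\leq\frac12$ is therefore bounded uniformly in $(M,\tau_0)$, and
\begin{equation}\label{Hurwitz}
|h(0)|\gg_\eps\|h\|\qquad\text{if $h$ has no zero with }|\zeta|<\eps/2.
\end{equation}
Put $J_0:=c\tau_0+d$, so that $|c|\leq\frac2{\sqrt3}|J_0|$. The point $z=M(\tau_0+\zeta)$ satisfies
\[
J_0^2(z-z_0)=\frac\zeta{1+c\zeta/J_0}.
\]
Hence $|z-z_0|\leq\frac14\mu(z_0)$ implies $|\zeta|\leq\frac12$, which proves (1). Likewise $|\zeta|<\eps/2$ implies $|z-z_0|<\eps\mu(z_0)$, so \eqref{Hurwitz} applies in (2).

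It remains to bound $\|h\|$ from below. If $y_1$ is small, then $|J_0|$ is large and $c\neq0$. Comparing constant terms in $q$ gives
\[
p_0(\zeta)=H\Big(J^2+\frac{6cJ}{\pi i},J^4,J^6\Big),\qquad J:=J_0+c\zeta.
\]
The contribution of $G$ is $c^\kappa\Pi(J_0/c+\zeta)$, where $\Pi(u):=u^\kappa G(1+\frac6{\pi iu},1,1)$ is a fixed polynomial of degree exactly $\kappa-s$. This contribution has a coefficient of size
\[
\gg|c|^\kappa|J_0/c|^{\kappa-s}\geq|J_0|^{\kappa-s},
\]
namely the constant one if $|J_0/c|$ is large and the leading one otherwise. The contribution of $B$ has coefficients $O(|J_0|^{\kappa-s-1})$. Hence $\|h\|\gg|J_0|^{\kappa-s}$ if $y_1$ is small enough. Since $E_2$, $E_4$, and $E_6$ are bounded on $\mathcal F$, we also have $A(z_0)\ll|J_0|^{\kappa-s-1}$. Now \eqref{Hurwitz} gives $f(z_0)\ll_\eps|J_0|^{-1}=\mu(z_0)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quot}}

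\begin{proof}[Proof of Theorem \ref{thm:quot}]
In this proof $\sigma$ runs through the zeros of $H$. Modulo $\Z$, only finitely many of them lie above any given positive height. By Lemma \ref{lem:local} (1), for each $M\in\Gamma$ and $j\in\N$ there are $O(1)$ zeros $M\tau$ with $\tau\in\mathcal F$ and $j-1<\im(\tau)\leq j$. For these, $|c\tau+d|^2\gg c^2j^2+d^2$. Therefore
\begin{equation}\label{musum}
\sum_{\sigma\bmod\Z}\mu(\sigma)^{3/2}\ll1+\sum_{c,j\geq1}\sum_{d\in\Z}(c^2j^2+d^2)^{-3/2}<\infty.
\end{equation}

Put $\eps:=\frac1{100N}$, and let $\mathcal D_\sigma$ be the open disc $|z-\sigma|<\eps\mu(\sigma)$. If $\mathcal D_\sigma$ meets $\mathcal D_{\sigma'}$, then the Lipschitz bound gives $\mu(\sigma')\leq(1+7\eps)\mu(\sigma)$. Every zero $\sigma'$ reached from $\sigma$ in at most $N$ such steps thus satisfies $\mu(\sigma')\leq2\mu(\sigma)$ and
\[
|\sigma'-\sigma|\leq4N\eps\mu(\sigma)=\frac{\mu(\sigma)}{25}.
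\]
By Lemma \ref{lem:local} (1), each connected component of $\bigcup_\sigma\mathcal D_\sigma$ contains at most $N$ zeros. Its diameter is then less than $1$, so it embeds in $\HH/\Z$. We bracket together the poles in each component.

If $z$ lies in none of the discs, then the Lipschitz bound gives $|z-\sigma|\geq\frac\eps2\mu(z)$ for all $\sigma$. By Lemma \ref{lem:local} (2), we then have $f(z)\ll\mu(z)^{1/2}$, provided that $y<y_1$. Integrating over the boundary of a component $\mathcal C$ lying below height $y_1$, we obtain
\[
\sum_{\sigma\in\mathcal C}t_{f,n}(\sigma)\ll_n\sum_{\sigma\in\mathcal C}\mu(\sigma)^{3/2}.
\]
By \eqref{musum}, the bracketed series converges absolutely.

For small $\eta>0$, let $\Omega_\eta\subset\HH/\Z$ be the union of the region $y>\eta$ and all components which meet it. The residue theorem in the variable $q$ gives
\[
a_f(n)-\sum_{\sigma\in\Omega_\eta}t_{f,n}(\sigma)=\int_{\partial\Omega_\eta}f(z)e(-nz)\,dz.
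\]
The boundary avoids all the discs. It consists of parts of the line $y=\eta$ and of arcs of circles $\partial\mathcal D_\sigma$ with $\im(\sigma)<2\eta$. The integral is therefore
\[
\ll_n\eta^{1/2}+\sum_{\substack{\sigma\bmod\Z\\\im(\sigma)<2\eta}}\mu(\sigma)^{3/2},
\]
which tends to zero with $\eta$ by \eqref{musum}.
\end{proof}

\section{Examples and the proofs of Corollaries \ref{cor:explicit} and \ref{cor:E2}}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
(1) Let $W$ be the space of forms in the statement. A holomorphic modular form of weight $k$ on $\SL_2(\Z)$ which is $O(q^{1+\dim S_k})$ vanishes. So $W$ is finite-dimensional, and each of its non-zero elements has a pole of order less than $k$. Hence $W$ contains no non-zero form of the second kind, and Theorem \ref{thm:main} (1) applies.

(2) Let $f=\Delta/E_4^2$, and let $\tau=u+iv$ be a zero of $E_4$. We have $\Delta(\tau)=-E_6(\tau)^2/1728$ and $E_4'(\tau)=-\frac{2\pi i}3E_6(\tau)$. By Lemma \ref{lem:terms}, the coefficient $\beta_{-1}$ at $\tau$ vanishes. Thus
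\[
f(z)=\frac{(2iv)^2}{768\pi^2(z-\tau)^2(z-\overline\tau)^2}+O(1)=\frac1{768\pi^2}\Big(\frac1{(z-\tau)^2}+\frac i{v(z-\tau)}\Big)+O(1).
\]
This gives $t_{f,n}(\tau)=u_n(\tau)/192$. The residues of $f$, $zf$, and $z^2f$ at $\tau$ form the vector $\frac i{768\pi^2v}(1,u,|\tau|^2)$. Up to a common factor, its values at $\rho$, $\rho+1$, $\rho-1$, and $\frac{\rho+1}3$ are
\[
\big(1,\tfrac12,1\big),\qquad\big(1,\tfrac32,3\big),\qquad\big(1,-\tfrac12,1\big),\qquad\big(3,\tfrac32,1\big).
\]
The last three add up to five times the first. So the function $w$ with value $\frac56$ at $\rho$ and $-\frac16$ at its three neighbors is admissible. It is a stencil because $\omega_\rho=3$. Since $S_4=\{0\}$, Proposition \ref{prop:Theta} gives \eqref{HRw}. Each zero of $E_4$ in $\HH/\Z$ equals $M\rho$ for exactly three cosets $M$, and the formula follows.
\end{proof}

\begin{remark}
The zeros of $E_4$ have imaginary parts $\frac{\sqrt3}{2\lambda}$ with $\lambda=1,3,7,13,\dots$, and $|u_n(\tau)|$ grows linearly in $\lambda$. For $n=1$, the partial sums of the regrouped series up to these four values of $\lambda$ are approximately $1.464$, $1.012$, $1.002$, and $1.001$. The coefficient itself is $1$.
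\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:E2}]
The function $y|E_2(z)-\frac3{\pi y}|$ is $\SL_2(\Z)$-invariant. It vanishes at $\rho$ and equals $3/\pi$ at each zero $\sigma$ of $E_2$. If $\sigma=M\tau$ with $\tau\in\mathcal F$, then $\tau$ therefore avoids fixed neighborhoods of $\rho$ and $\rho-1$. Hence $|E_4(\tau)|\gg1$ and $|E_4(\sigma)|\gg\mu(\sigma)^{-2}$. Since $DE_2(\sigma)=-E_4(\sigma)/12$, the zero is simple and
\[
t_{1/E_2,n}(\sigma)=\frac{12\,e(-n\sigma)}{E_4(\sigma)}\ll_n\mu(\sigma)^2.
\]
By \eqref{musum}, the series converges absolutely without brackets. Theorem \ref{thm:quot}, with $G=E_2$, $A=1$, and $B=0$, identifies its sum.
\end{proof}

\end{document}
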